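\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\textsc{adjacent}}
\newcommand{\step}{\textsc{step}}
\newcommand{\blocked}{\textsc{blocked}}

\title{Parameterized Leaf Power Recognition via Leaf Depths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a $k$-leaf power if its vertices are the leaves of a tree in which distance at most $k$ corresponds exactly to adjacency. Eppstein and Havvaei proved that these graphs can be recognized in linear time, with fixed-parameter dependence on $k$ and on the degeneracy of the input. We give a short proof that avoids searching for the tree. It suffices to guess the depth of each leaf modulo $4k$ and to check a reachability condition in the input graph. This is a monadic second-order property involving only vertex sets, so Courcelle's theorem applies to the input directly. The same formula shows that recognition is fixed-parameter tractable in $k$ alone.
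\end{abstract}

\section{Introduction}

\emph{Leaf powers}, defined by Nishimura, Ragde and Thilikos~\cite{NRT}, record which leaves of a tree are near each other. A \emph{$k$-leaf root} of a graph $G$ is a tree whose leaves are the vertices of $G$, such that two distinct leaves are within distance $k$ exactly when they are adjacent in $G$. A graph that has such a tree is a \emph{$k$-leaf power}. The recognition problem comes from phylogenetics, where the vertices are species, the edges indicate similarity, and the tree is a possible evolutionary history.

Eppstein and Havvaei~\cite{EH} proved that $k$-leaf powers can be recognized in time $f(k,d)\,n$ among $n$-vertex graphs of degeneracy at most $d$. The obstacle to deducing this from Courcelle's theorem is that a logical formula about $G$ cannot refer to the interior nodes of the unknown tree. They overcome it by embedding the tree in the strong product of $G$ with a cycle, and describing the embedded tree by a formula about that product.

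\subsection{New Results}

We prove their theorem by showing that the interior nodes never have to be represented. The proof has three ingredients.
\begin{itemize}
\item Once the depths of the leaves are given, a leaf root exists unless the depths change too quickly along an edge, or some path forces its two nonadjacent ends to be close (Lemma~\ref{lem:depths}).
\item The depths on a shortest such path differ by less than $2k$ (Lemma~\ref{lem:window}).
\item In a chordal graph, suitable residues modulo $4k$ can always be lifted to depths (Lemma~\ref{lem:lift}).
\end{itemize}
Recognition thus becomes a vertex coloring problem on $G$ itself, with one condition on edges and one on reachability. We need no graph product or embedding, no quantification over edge sets, and no formulas for acyclicity, leaves, or tree distances.

The argument also gives more. It defines the $k$-leaf powers in the logic $\MSO_1$, which Eppstein and Havvaei report having been unable to do. Standard results on clique-width then give recognition in time $f(k)\,n^2$ for all graphs. To our knowledge, fixed-parameter tractability in $k$ alone was open; the possibility is raised by Lafond~\cite{Lafond}.

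\subsection{Related Work}

The following results on recognition are known.
\begin{itemize}
\item Polynomial-time algorithms were found for $k=3,4$ in~\cite{NRT}, for $k=5$ by Chang and Ko~\cite{CK}, and for $k=6$ by Ducoffe~\cite{Ducoffe}.
\item Besides their logical proof, Eppstein and Havvaei~\cite{EH} describe a dynamic program over partial trees in the product, aimed at a better dependence on the parameters. We reprove their main theorem and its extension to distance ranges, but not the explicit running time that they state for this second algorithm.
\item Lafond~\cite{Lafond} recognizes $k$-leaf powers in time $O(n^{f(k)})$. He combines dynamic programming over partial leaf roots with a rule for deleting redundant parts of the graph, which groups leaves by their distance from a tree node.
\item Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN} proved that recognition is NP-complete when $k$ is part of the input.
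\end{itemize}

Two parts of our approach come from earlier work. First, fixing the distances to a root turns a question about tree metrics into one about ultrametrics. This is the \emph{Farris transform} (see~\cite{DHM}), used for tree fitting by Agarwala et al.~\cite{ABFPT}. The existence of an ultrametric between given bounds is in turn a question of connectivity at each threshold, as in the work of Farach, Kannan and Warnow~\cite{FKW}. Lemma~\ref{lem:depths} adapts these classical ideas to unweighted trees. Second, depths modulo $k$ already appear in~\cite{EH}, as one coordinate of the embedding, and our final step from chordality to treewidth to Courcelle's theorem is the same as theirs. What we add is that the residues alone form a certificate that can be checked in $G$.

\subsection{Organization}

Section~\ref{sec:prelim} states the standard facts that we use. Section~\ref{sec:depths} characterizes leaf powers by depths, Section~\ref{sec:logic} turns the characterization into a formula, and Section~\ref{sec:fpt} derives the algorithms. Section~\ref{sec:ranges} treats distance ranges, and Section~\ref{sec:conclusion} concludes.

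\section{Preliminaries}
\label{sec:prelim}

\subsection{Definitions}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m$ edges, not necessarily connected. We assume $n\ge3$ and $k\ge2$, since recognition is trivial otherwise.

A graph is \emph{chordal} if it has no induced cycle of length four or more. Equivalently, each of its nonempty induced subgraphs has a \emph{simplicial} vertex, one whose neighbors form a clique. In time $O(n+m)$ one can test chordality and, for a chordal graph, find a tree decomposition whose bags are cliques~\cite{BP,RTL}.

\subsection{Graph Parameters}

A graph has \emph{degeneracy} at most $d$ if each nonempty subgraph has a vertex of degree at most $d$. It then has at most $dn$ edges, and its cliques have at most $d+1$ vertices. If it is also chordal, the tree decomposition above therefore has width at most $d$.

\subsection{Courcelle's Theorem}

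Formulas of $\MSO_1$ are built from adjacency, equality and membership, using Boolean connectives and quantifiers over vertices and vertex sets. Courcelle's theorem~\cite{Courcelle,ALS} states that, given a sentence $\varphi$ and a graph with a tree decomposition of width $w$ having $O(n)$ bags, one can decide whether the graph satisfies $\varphi$ in time $g(\varphi,w)\,n$, where $g$ is computable. The same holds when the edges carry labels from a finite set that the sentence can test.

\section{Recovering Leaf Roots from Depths}
\label{sec:depths}

Let $h\colon V\to\Z$ be a proposal for the depths of the leaves. Define the \emph{level} of a pair of vertices to be
\[
\ell(x,y)=\left\lceil\frac{h(x)+h(y)-k}{2}\right\rceil .
\]
Suppose that $x$ and $y$ have these depths in a rooted tree, and let $\lambda(x,y)$ be the depth of their lowest common ancestor. Their distance is $h(x)+h(y)-2\lambda(x,y)$, so
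\begin{equation}
\label{eq:lca}
\dist(x,y)\le k\quad\Longleftrightarrow\quad\lambda(x,y)\ge\ell(x,y).
\end{equation}

Call $h$ \emph{smooth} if every edge $xy$ of $G$ satisfies $|h(x)-h(y)|\le k-2$, or equivalently $\ell(x,y)<\min\{h(x),h(y)\}$. Call a path in $G$ \emph{bad} if its ends $u,v$ are distinct and nonadjacent, and all its edges have level at least $\ell(u,v)$.

\begin{lemma}
\label{lem:depths}
$G$ is a $k$-leaf power if and only if some smooth function $h$ has no bad path.
\end{lemma}

\begin{proof}
Given a $k$-leaf root, root it at an interior node and let $h$ be depth. Every edge $xy$ of $G$ has $\ell(x,y)\le\lambda(x,y)<\min\{h(x),h(y)\}$, so $h$ is smooth. In any rooted tree, $\lambda(x,z)\ge\min\{\lambda(x,y),\lambda(y,z)\}$. Along a bad path from $u$ to $v$ this would give $\lambda(u,v)\ge\ell(u,v)$, making $u$ and $v$ adjacent by~\eqref{eq:lca}. So no path is bad.

Conversely, let $h$ be smooth with no bad path. Adding an integer to $h$ adds the same integer to all levels, so we may assume that $h\ge k$, and hence that all levels are positive. For $j\ge1$, let $G_j$ consist of the vertices $v$ with $h(v)\ge j$ and the edges of level at least $j$. By smoothness, both ends of such an edge have $h>j$. Build a rooted tree with one node at depth $j$ for each component of $G_j$. The parent of a component of $G_{j+1}$ is the component of $G_j$ containing it, and the components of $G_1$ are the children of a new root.

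A vertex $v$ is isolated in $G_{h(v)}$ and absent from $G_{h(v)+1}$. It thus forms a childless node at depth $h(v)$, which we identify with $v$. Its ancestor at depth $j\ge1$ is its component in $G_j$. By~\eqref{eq:lca}, distinct vertices $u,v$ are within distance $k$ in the tree exactly when they are connected in $G_{\ell(u,v)}$. If they are adjacent, the edge $uv$ connects them there. If not, any path connecting them there would be bad. Hence the smallest subtree containing $V$ is a $k$-leaf root.
\end{proof}

The simplest bad paths have two edges. Since $\ell$ is monotone in both depths,
\begin{equation}
\label{eq:peak}
\text{a path $xwy$ with $xy\notin E$ and $h(w)\ge\max\{h(x),h(y)\}$ is bad.}
\end{equation}
Applied to a deepest vertex of an induced cycle, this recovers the known fact that $k$-leaf powers are chordal. It also shows that we only have to look for bad paths within a narrow range of depths.

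\begin{lemma}
\label{lem:window}
Let $h$ be smooth, and let $P$ have the fewest edges among all bad paths. Then any two values of $h$ on $P$ differ by less than $2k$.
\end{lemma}

\begin{proof}
Let $u,v$ be the ends of $P$, and put $\mu=(h(u)+h(v))/2$. We show that $\mu-k/2<h<\mu+k$ on $P$.

Let $x$ be any vertex of $P$, and $y$ a neighbor of $x$ on $P$. From $\ell(x,y)\ge\ell(u,v)$ we get $h(x)+h(y)\ge2\mu-1$. Since $h(y)\le h(x)+k-2$, it follows that $h(x)>\mu-k/2$.

Now let $w$ maximize $h$ on $P$, and suppose that $h(w)\ge\mu+k$. Then $w$ is not an end, since the other end would violate the lower bound. By smoothness, its two neighbors $x,y$ on $P$ both have $h>\mu$. In particular $\{x,y\}\ne\{u,v\}$, so $P$ has more than two edges. If $xy\in E$, then $\ell(x,y)\ge\ell(u,v)$, and skipping $w$ gives a shorter bad path. If $xy\notin E$, then $xwy$ is a shorter bad path by~\eqref{eq:peak}. Both cases contradict the choice of $P$.
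\end{proof}

\section{Logical Expression}
\label{sec:logic}

A formula cannot guess unbounded depths, but it can guess their residues. Given a coloring $c\colon V\to\Z/4k\Z$, let $\delta(x,y)$ be the integer in $(-2k,2k]$ congruent to $c(y)-c(x)$. Call $c$ \emph{smooth} if $|\delta(x,y)|\le k-2$ for every edge $xy$. A \emph{lift} of $c$ is a smooth function $h\colon V\to\Z$ that reduces to $c$ modulo $4k$. Any lift satisfies
\begin{equation}
\label{eq:delta}
\delta(x,y)=h(y)-h(x)\quad\text{whenever }|h(y)-h(x)|<2k,
\end{equation}
and in particular whenever $xy$ is an edge. Thus every smooth function reduces to a smooth coloring. For chordal graphs there is a converse.

\begin{lemma}
\label{lem:lift}
Every smooth coloring of a chordal graph has a lift.
\end{lemma}

\begin{proof}
We use induction, starting from the empty graph. Let $v$ be simplicial, and let $h$ be a lift on $G-v$. Each neighbor $x$ of $v$ proposes the value $h(x)+\delta(x,v)$ for $h(v)$. All proposals are congruent to $c(v)$ modulo $4k$. Since the neighbors are pairwise adjacent, any two proposals differ by at most $3(k-2)$. They are therefore equal, and their common value extends the lift. If $v$ has no neighbors, any integer congruent to $c(v)$ will do.
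\end{proof}

To detect a bad path from $u$ to $v$ using only colors, we measure depths relative to $u$. The following predicate describes the permitted moves from $x$ to $y$. Its equation prevents the relative depth from wrapping around, and its inequality compares levels.
\begin{multline*}
\step(u,v,x,y)\equiv\adj(x,y)\ \wedge\ \delta(u,y)=\delta(u,x)+\delta(x,y)\\
\wedge\ \left\lceil\frac{\delta(u,x)+\delta(u,y)-k}{2}\right\rceil\ge\left\lceil\frac{\delta(u,v)-k}{2}\right\rceil .
\end{multline*}
No path of such steps leads from $u$ to $v$ exactly when some set closed under steps contains $u$ and omits $v$:
\[
\blocked(u,v)\equiv\exists X:\ u\in X\wedge v\notin X\wedge\forall x,y:\bigl((x\in X\wedge\step(u,v,x,y))\rightarrow y\in X\bigr).
\]
Our sentence is
\begin{multline*}
\varphi_k\equiv\exists c:\ \bigl(\forall x,y:\adj(x,y)\rightarrow|\delta(x,y)|\le k-2\bigr)\\
\wedge\ \bigl(\forall u,v:(u\ne v\wedge\lnot\adj(u,v))\rightarrow\blocked(u,v)\bigr).
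\end{multline*}
Here $\exists c$ asserts the existence of $4k$ possibly empty sets that partition $V$. Each arithmetic condition depends only on the colors of at most four vertices, so it is a finite Boolean combination of membership tests. Hence $\varphi_k$ is an $\MSO_1$ sentence, computable from $k$.

\begin{lemma}
\label{lem:formula}
A chordal graph satisfies $\varphi_k$ if and only if it is a $k$-leaf power.
\end{lemma}

\begin{proof}
Every smooth function is a lift of a smooth coloring, and by Lemma~\ref{lem:lift} every smooth coloring has a lift. By Lemma~\ref{lem:depths}, it is therefore enough to show that a lift $h$ of $c$ has a bad path if and only if some distinct nonadjacent vertices $u,v$ are joined by a path of steps.

Consider any path from $u$ to $v$. We have $\delta(u,u)=0$, and $\delta(x,y)=h(y)-h(x)$ on edges. So the equation in $\step$ holds all along the path if and only if
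\begin{equation}
\label{eq:relative}
\delta(u,x)=h(x)-h(u)\quad\text{for every vertex $x$ of the path.}
\end{equation}
Under~\eqref{eq:relative}, the inequality in $\step$ reads $\ell(x,y)-h(u)\ge\ell(u,v)-h(u)$. Thus the paths of steps between distinct nonadjacent vertices are exactly the bad paths that satisfy~\eqref{eq:relative}. If there is any bad path, then a shortest one satisfies~\eqref{eq:relative}, by Lemma~\ref{lem:window} and~\eqref{eq:delta}.
\end{proof}

\begin{corollary}
For every $k$, the class of $k$-leaf powers is definable in $\MSO_1$.
\end{corollary}

\begin{proof}
Add to $\varphi_k$ the requirement that every nonempty induced subgraph have a simplicial vertex.
\end{proof}

\section{Fixed-Parameter Tractability of Leaf Powers}
\label{sec:fpt}

We can now prove the main theorem of~\cite{EH}.

\begin{theorem}[Eppstein and Havvaei]
\label{thm:main}
Given $k$ and an $n$-vertex graph $G$ of degeneracy at most $d$, one can decide whether $G$ is a $k$-leaf power in time $f(k,d)\,n$, for a computable function $f$.
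\end{theorem}

\begin{proof}
Reject $G$ if it is not chordal. Otherwise, compute a tree decomposition whose bags are cliques; its width is at most $d$. These steps take time $O(n+m)=O((d+1)n)$. Then evaluate $\varphi_k$ on $G$ by Courcelle's theorem. The answer is correct by Lemma~\ref{lem:formula}.
\end{proof}

Since $\varphi_k$ uses no edge sets, three published results let us remove the parameter $d$, at the cost of a factor of $n$.
\begin{itemize}
\item Every $k$-leaf power has clique-width at most $k+\max\{\lfloor k/2\rfloor-2,0\}\le2k$~\cite{GW}.
\item In time $2^{2^{O(t)}}n^2$, one can either conclude that a graph has clique-width greater than $t$, or find a clique-width expression for it with $2^{O(t)}$ labels~\cite{FK}.
\item Given a clique-width expression, one can evaluate an $\MSO_1$ sentence in linear time, with a factor computable from the sentence and the number of labels~\cite{CMR}.
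\end{itemize}

\begin{theorem}
\label{thm:k}
Given $k$ and any $n$-vertex graph $G$, one can decide whether $G$ is a $k$-leaf power in time $f(k)\,n^2$, for a computable function $f$.
\end{theorem}

\begin{proof}
Reject $G$ if it is not chordal, or if the algorithm of~\cite{FK} with $t=2k$ reports that its clique-width exceeds $2k$. Otherwise, evaluate $\varphi_k$ using the expression found, and apply Lemma~\ref{lem:formula}.
\end{proof}

\section{Edges Labeled by Distance Ranges}
\label{sec:ranges}

Eppstein and Havvaei also consider graphs in which each edge $xy$ carries integers $2\le a(x,y)\le b(x,y)\le k$. They ask for a $k$-leaf root with $a(x,y)\le\dist(x,y)\le b(x,y)$ for every edge. Our proof extends to this problem with a change of definitions.

\begin{theorem}[Eppstein and Havvaei]
For graphs of degeneracy at most $d$, the existence of a $k$-leaf root that respects given distance ranges can be decided in time $f(k,d)\,n$, for a computable function $f$.
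\end{theorem}

\begin{proof}
Put $a(u,v)=k+1$ for nonadjacent pairs, and write $\ell_r(x,y)=\lceil(h(x)+h(y)-r)/2\rceil$. Give each edge $xy$ the level $\ell_{b(x,y)}(x,y)$, and each pair of distinct vertices the threshold $\tau(u,v)=\ell_{a(u,v)-1}(u,v)$. As in~\eqref{eq:lca}, the distance constraints say that $\lambda$ is at least the level on every edge, and less than $\tau$ on every pair. In the definitions of smoothness, replace $k-2$ by $b(x,y)-2$. Call a path with distinct ends $u,v$, adjacent or not, bad if all its edges have level at least $\tau(u,v)$.

Lemma~\ref{lem:depths} holds with the same proof. In a solution, a bad path would force $\lambda(u,v)\ge\tau(u,v)$. Conversely, the tree built from the graphs $G_j$ has $\lambda(u,v)\ge j$ exactly when $u$ and $v$ are connected in $G_j$, so it meets all constraints if there is no bad path.

In Lemma~\ref{lem:window}, each edge $xy$ of $P$ now satisfies $h(x)+h(y)-b(x,y)\ge2\mu-k-1$. With smoothness this again gives $h>\mu-k/2$ on $P$. Suppose that a deepest vertex $w$ has $h(w)\ge\mu+3k/2$. As before, $w$ is not an end, its neighbors $x,y$ on $P$ have $h>\mu+k/2$, and $P$ has more than two edges. If $xy\in E$, its level is at least $\lceil\mu\rceil\ge\tau(u,v)$, and we can skip $w$. Otherwise $xwy$ is bad, because both its levels are at least $\ell_k(x,y)=\tau(x,y)$. Either case contradicts minimality, so the values of $h$ on $P$ still differ by less than $2k$.

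The lift from Lemma~\ref{lem:lift} is smooth in the new sense, by~\eqref{eq:delta}. In $\varphi_k$, replace $k-2$ by $b(x,y)-2$ and drop the premise $\lnot\adj(u,v)$. In the inequality of $\step$, replace $k$ by $b(x,y)$ on the left and by $a(u,v)-1$ on the right. These conditions depend only on colors, adjacency and the finitely many edge labels. The proofs of Lemma~\ref{lem:formula} and Theorem~\ref{thm:main} now apply.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

A $k$-leaf power is certified by the depths of its leaves modulo $4k$, and a leaf root can be rebuilt from this certificate by lifting it and taking connected components. Our algorithms find the certificate through general model checking, so their dependence on the parameters is large. It would be interesting to search for the coloring directly, and to determine whether Theorem~\ref{thm:k} holds with running time $f(k)(n+m)$ for a moderately growing function $f$.

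\end{document}
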